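# Resonant tunnelling and dark states of planar and three-dimensional rotors driven by suddenly switched orienting and aligning interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat analytically the planar rotor, the linear rotor and the symmetric top after a sudden switch of combined orienting and aligning interactions. For all three rotors and any fixed initial state, we derive the strong-field limit of the time-averaged orientation and alignment after a switch-on. It is the classical average plus an explicit resonance at even topological index $\kappa$. The resonance has a finite limiting depth, and a single function gives both its line shape and its growth in time. It is always a dip for a planar rotor prepared in a rotational state, and it cancels for isotropic three-dimensional ensembles. For the linear rotor with $M=0$ we also find a hidden parity, exact at every field strength. At $\kappa=2k$, every second pendular state above the lowest $k$ is orthogonal to the rotational ground state, and all states above the lowest $k$ are anti-oriented.

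## 1. Introduction

Suddenly switched fields are a standard tool for creating rotational and pendular wavepackets [1, 2]. When an orienting interaction, $-\eta\cos\theta$, is combined with an aligning one, $-\zeta\cos^2\theta$, the molecular axis moves in an asymmetric double well [3]. The levels of the two wells then intersect at integer values of the topological index $\kappa=|\eta|/\sqrt\zeta$. This pattern and its algebraic solutions have been studied for the planar rotor [4], the linear rotor [5, 6] and the symmetric top [7].

Mirahmadi, Schmidt and Friedrich [8] showed that the intersections are visible in the post-switch dynamics of the planar rotor. Their calculations at moderate $\zeta$ revealed slow beats and dips of the time-averaged orientation at even $\kappa$, and no such features at odd $\kappa$. They gave no law for the depth, width or time scale of the dips, and left the three-dimensional (3D) rotor for future work.

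Several related facts are known. Large-parameter expansions and quasi-crossings of low-lying levels have been worked out for the spheroidal equation and its generalizations [9–11]. Localization in a double well is exponentially sensitive to asymmetry [12]. Equal classical frequencies in two wells bring all their levels into resonance together, as Boneß, Belzig and Dykman found for a parametric oscillator [13]. These facts do not determine a switch-on average. The wavepacket spreads over a number of doublets of order $\sqrt\zeta$, and the detuning of each must be known to better than its exponentially small splitting.

Herein, we obtain this control from an exact Wronskian identity. Our main result is the limit law (23), which gives the depth, line shape and growth of the resonances for all three rotors. For the linear rotor we further prove an exact selection rule, equation (17), and the anti-orientation that was observed numerically in [5].

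Section 2 sets up the model and its spectral properties. Section 3 treats the switch-off and the switch-on in turn, and Section 4 summarizes. The longer derivations are in three appendices.

## 2. Model Hamiltonian

With energy in units of the rotational constant $B$ and time $\tau$ in units of $\hbar/B$, the Hamiltonian is

$$H=\mathbf J^2+V,\qquad V=-\eta\cos\theta-\zeta\cos^2\theta. \tag{1}$$

We take $\eta\le0$ and $\zeta>0$, as in [8], and write

$$x=\cos\theta,\qquad \beta=\sqrt\zeta,\qquad \kappa=-\eta/\beta,\qquad a=\kappa/2\beta. \tag{2}$$

Then $V=\beta^2[a^2-(x-a)^2]$. For $a<1$ there is a barrier at $x=a$, a shallow well at $\theta=0$ and a deep well at $\theta=\pi$. We label the wells by $j=0,\pi$.

### 2.1 Symmetry sectors

In each symmetry sector, with the volume element absorbed into the wavefunction, the eigenproblem on $0<\theta<\pi$ reads

$$\phi''=(\beta^2q+U)\phi, \tag{3}$$

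$$q=s^2-(x-a)^2,\qquad U=\frac{\mu_0^2-\frac14}{2(1-x)}+\frac{\mu_\pi^2-\frac14}{2(1+x)},\qquad \epsilon=\beta^2(a^2-s^2). \tag{4}$$

Here $\epsilon$ is the energy, up to a constant that depends only on the sector. This constant also absorbs the $K^2$ term of the top. The exponents are as follows.

| Rotor and sector | $\mu_0$ | $\mu_\pi$ |
|---|---|---|
| planar, even ($A_1$) | $-1/2$ | $-1/2$ |
| planar, odd ($A_2$) | $1/2$ | $1/2$ |
| linear, $M$ | $\lvert M\rvert$ | $\lvert M\rvert$ |
| symmetric top, $M,K$ | $\lvert M-K\rvert$ | $\lvert M+K\rvert$ |

A solution is *regular* at $\theta=j$ if it equals $|\theta-j|^{\mu_j+1/2}$ times an even power series in $\theta-j$. Eigenfunctions are regular at both ends, and the spectrum of each sector is simple.

In every case $\mu_0-\mu_\pi$ is an even integer. We define the detuning $\delta\in[-1,1]$ as $\kappa$ minus the nearest even integer.

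### 2.2 Classical librations

For $0<s<1-a$, well $0$ occupies $x>a+s$ and well $\pi$ occupies $x<a-s$. The actions of the wells and of the barrier are

$$I_j(s)=\int_{\text{well }j}|q|^{1/2}d\theta,\qquad S(s)=\int_{\text{barrier}}q^{1/2}d\theta. \tag{5}$$

The function $S$ increases strictly from $0$ to $S_{\max}=S(1-a)=2\sqrt{1-a}-2a\operatorname{artanh}\sqrt{1-a}$. As shown in Appendix B,

$$I_\pi-I_0=\pi a. \tag{6}$$

Differentiating with respect to $s$ shows that the two wells have the same period. The standard reduction of the elliptic integral gives

$$\int_{\text{well }j}|q|^{-1/2}d\theta=\frac{\pi}{\Omega},\qquad \Omega(s)=\operatorname{AGM}\!\Big(\sqrt{(1+s)^2-a^2},\,2\sqrt s\Big), \tag{7}$$

where AGM is the arithmetic–geometric mean.

Let $g_j(s)$ be the classical time average of a function $g(x)$ in well $j$, that is, its average with weight $|q|^{-1/2}d\theta$. The average $g_\pi$ remains defined up to $s=1+a$. Differentiating (6) with respect to $a$ gives, for $g=x$,

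$$x_0(s)-x_\pi(s)=\Omega(s). \tag{8}$$

### 2.3 Eigenenergies and their topology

Appendix A constructs two complex solutions $f_j$ of (3), selected by their decay along $\theta=j+it$ as $t\to\infty$. The imaginary part of $f_j$ is regular at $\theta=j$.

Suppose that both fluxes $w_j=\operatorname{Im}(\bar f_jf_j')$ are positive. We prove this in two situations:

- for the planar rotor at every $\zeta>0$, $a\le1$ and $\epsilon>V(0)$;
- in every sector for large $\beta$, when $(a,s)$ lies in a compact subset of $\{0\le a<1,\ 0<s<1-a\}$. We call this the *doublet regime*.

Put $F_j=f_j/\sqrt{w_j}$, $u_j=\operatorname{Im}F_j$ and $W(f,g)=fg'-f'g$. Then, exactly,

$$W(F_0,F_\pi)=-2Ge^{-i\gamma},\qquad W(F_0,\bar F_\pi)=-2\sqrt{1+G^2}\,e^{i\Theta},\qquad \gamma=\tfrac\pi2(\kappa+\mu_0-\mu_\pi), \tag{9}$$

with $G(\epsilon)>0$ and $\Theta(\epsilon)$ real. The key point is that the phase $\gamma$ is independent of the energy. The eigenvalues are the solutions of

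$$\sqrt{1+G^2}\,\cos\Theta=G\cos\gamma, \tag{10}$$

and an eigenfunction $\phi=\alpha_0u_0=\alpha_\pi u_\pi$ satisfies

$$\frac{\alpha_0^2-\alpha_\pi^2}{\alpha_0^2+\alpha_\pi^2}=\operatorname{sgn}(\sin\Theta)\,\frac{G\sin\gamma}{\sqrt{1+G^2\sin^2\gamma}}. \tag{11}$$

At even $\kappa$, the two amplitudes are therefore exactly equal in magnitude.

The construction is a version of Milne's amplitude–phase method [14]. Equation (10) has the form familiar from uniform and exact WKB quantization [15, 16], but it involves no asymptotic series. As a check, passing from $A_1$ to $A_2$ shifts $\Theta$ by $\pi$ and leaves $G$ unchanged. At odd $\kappa$ both sectors obey $\cos\Theta=0$, which reproduces the known genuine crossings [4, 17].

In the doublet regime, Appendix B gives $G=e^{\beta S}[1+O(\beta^{-1})]$. The levels form pairs $\epsilon_\pm$, separated from the neighbouring pairs by distances of order $\beta$, with

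$$\epsilon_+-\epsilon_-=\frac{2\beta\Omega}{\pi}\sqrt{e^{-2\beta S}+(\pi\delta/2)^2}\,\big[1+O(\beta^{-1})\big]. \tag{12}$$

The minimum gap thus lies within $O(e^{-\beta S})$ of an even $\kappa$. The beat period at $\delta=0$ is asymptotically $\pi^2e^{\beta S}/\beta\Omega$.

Let $P_0$ and $P_\pi$ be the probabilities on the two sides of a fixed point $\theta_c$ inside the barrier. With $Y=G\sin(\pi\delta/2)$ and some $c>0$,

$$P_0^\pm=\frac12\Big(1\pm\frac{Y}{\sqrt{1+Y^2}}\Big)\big[1+O(\beta^{-1})\big]+O(e^{-c\beta}). \tag{13}$$

The same formula with $Y\to-Y$ gives $P_\pi^\pm$. All error terms are uniform in the doublet regime and in $\delta$.

## 3. Results and discussion

### 3.1 Dynamics after a sudden switch-off

The rotor is prepared in a pendular state and evolves freely for $\tau>0$.

#### 3.1.1 Population analysis

Consider the linear rotor with $M=0$ at $\kappa=2k$, where $k$ is a positive integer and $\zeta>0$ is arbitrary. Its Hamiltonian is

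$$H=-\partial_x(1-x^2)\partial_x+2k\beta x-\beta^2x^2. \tag{14}$$

In this subsection $\epsilon_n$ denotes the eigenvalues of (14). The real normalized eigenfunction $\Phi_n(x)$ has $n$ zeros.

Direct calculation gives

$$H(x^me^{-\beta x})=\big[2\beta(k-1-m)x^{m+1}+\text{lower powers}\big]e^{-\beta x}.$$

The functions $x^me^{-\beta x}$ with $0\le m<k$ therefore span an invariant subspace. Its $k$ eigenfunctions have fewer than $k$ zeros each, so they are the algebraic states $\Phi_0,\dots,\Phi_{k-1}$.

For $n\ge k$, consider the entire function

$$\hat\Phi_n(z)=\int_{-1}^1e^{\beta zx}\Phi_n(x)\,dx.$$

Orthogonality to the algebraic states means that $\hat\Phi_n$ vanishes to order at least $k$ at $z=-1$. Letting $H$ act on the kernel $e^{\beta zx}$ gives

$$\big[-\partial_z(1-z^2)\partial_z+2k\,\partial_z-\beta^2z^2\big]\hat\Phi_n=\epsilon_n\hat\Phi_n. \tag{15}$$

The substitution $\hat\Phi_n=\big(\frac{1+z}{1-z}\big)^{k/2}Z_n$ turns this into

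$$\Big[-\partial_z(1-z^2)\partial_z+\frac{k^2}{1-z^2}-\beta^2z^2\Big]Z_n=\epsilon_nZ_n. \tag{16}$$

This is the oblate spheroidal equation of order $k$, which is symmetric under $z\to-z$. Because of the zero at $z=-1$, the function $Z_n$ is $(1-z^2)^{k/2}$ times an entire function. It is therefore a spheroidal eigenfunction.

The spheroidal eigenvalues $\lambda_m$, $m\ge k$, are simple and continuous in $\beta$. They tend to $m(m+1)$ as $\beta\to0$, and their eigenfunctions have parity $(-1)^{m-k}$ [18]. The index $m$ for which $\epsilon_n=\lambda_m$ is thus locally constant in $\beta$, and the limit $\beta\to0$ fixes $m=n$. Hence **$Z_n$ has parity $(-1)^{n-k}$**, although $\Phi_n$ has no parity.

The post-switch amplitudes of the free-rotor states $J=0$ and $J=1$ are

$$C_0^n=Z_n(0)/\sqrt2,\qquad C_1^n=\sqrt{3/2}\;\beta^{-1}\big[Z_n'(0)+kZ_n(0)\big].$$

Since $Z_n(0)$ and $Z_n'(0)$ cannot both vanish, we obtain, for all $n\ge k$ and all $\zeta>0$,

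$$C_0^n=0\quad(n-k\text{ odd}),\qquad C_1^n=\sqrt3\,a\,C_0^n\ne0\quad(n-k\text{ even}). \tag{17}$$

Integral transforms that permute the parameters of the confluent Heun equation are known [19, 20]. For $k=1$, the isospectrality of (14) and (16) is the supersymmetric partnership of [6]. A hidden parity at integer bias also occurs in the asymmetric Rabi model [21]. The new points here are the selection rule (17) and the bound (18) below.

#### 3.1.2 Evolution of the expectation values

In each sector the free evolution has period $2\pi$, up to a phase. Every full revival therefore restores the pre-switch orientation.

For the states just considered, the factor $\big(\frac{1+z}{1-z}\big)^{k/2}$ has modulus one on the imaginary axis $z=iy$. Plancherel's theorem gives $\frac{\beta}{2\pi}\int|Z_n(iy)|^2dy=1$ and

$$\langle\cos\theta\rangle_n=\frac1{2\pi}\int_{-\infty}^\infty\Big[\overline{Z_n(iy)}\,Z_n'(iy)+\frac{k\,|Z_n(iy)|^2}{1+y^2}\Big]dy.$$

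The first term is odd in $y$ and drops out. Consequently,

$$0<\langle\cos\theta\rangle_n<\frac{k}{\sqrt\zeta}\qquad(n\ge k,\ \zeta>0). \tag{18}$$

The orienting field favours $\cos\theta<0$, so all these states are anti-oriented. At fixed $k$, their orientation vanishes in strong fields. Both features were seen numerically in [5].

For all three rotors in the doublet regime, Appendix C shows that $\langle g\rangle=P_0g_0+P_\pi g_\pi+o(1)$ in an eigenstate. With (8) and (13), the orientation at a full revival is

$$\langle\cos\theta\rangle_\pm=\frac{x_0+x_\pi}2\pm\frac\Omega2\,\frac{Y}{\sqrt{1+Y^2}}+o(1). \tag{19}$$

The abrupt changes found in [8] at avoided crossings are thus steps of height $\Omega$, with a width of order $e^{-\beta S}$ in $\kappa$.

### 3.2 Dynamics after a sudden switch-on

The rotor starts in a field-free state and evolves under (1) for $\tau>0$.

#### 3.2.1 Population analysis

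For a linear rotor starting in $J_0=0$ at $\kappa=2k$, the population of $\Phi_n$ is $|C_0^n|^2$. Section 3.1 gives

$$|C_0^n|^2=\frac\pi\beta\,\frac{|Z_n(0)|^2}{\int_{-\infty}^\infty|Z_n(iy)|^2dy}\qquad(n\ge k), \tag{20}$$

in any normalization of the spheroidal function. The states $n=k+1,k+3,\dots$ are exactly dark. Of any two adjacent levels above the algebraic ones, only one is populated. The wavepacket therefore has no coherence within any tunnelling doublet, and **the tunnelling beats are absent at every field strength**.

We now turn to any of the three rotors in any fixed initial state, pure or mixed. Let $\rho(x)$ be the initial probability density of $x=\cos\theta$, set to zero outside $[-1,1]$. We average over $0\le\tau\le T$, where $T=\infty$ is allowed, and take the limit

$$\beta\to\infty,\qquad \frac{\kappa}{2\beta}\to a\in[0,1),\qquad \beta T\to\infty,\qquad \frac1\beta\ln\max\Big\{1,\min\Big(T,\frac1{|\delta|}\Big)\Big\}\to\sigma\in[0,\infty]. \tag{21}$$

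Define $s_\sigma$ by $S(s_\sigma)=\sigma$ if $\sigma<S_{\max}$, and by $s_\sigma=1-a$ otherwise. Appendix C proves that the time-averaged populations of the two wells, per unit $s$, tend to

$$\begin{aligned}
&n_0=\rho(a+s),\quad n_\pi=\rho(a-s) &&\text{for } s>s_\sigma,\\
&n_0=n_\pi=\tfrac12\big[\rho(a+s)+\rho(a-s)\big] &&\text{for } s<s_\sigma.
\end{aligned} \tag{22}$$

A libration equilibrates with its partner in the other well when its tunnelling action is below $\sigma$. The other librations keep their initial populations.

#### 3.2.2 Evolution of the expectation values

For every continuous function $g$, in the limit (21),

$$\boxed{\;\frac1T\int_0^T\langle g(\cos\theta)\rangle(\tau)\,d\tau\;\longrightarrow\;g_{\rm cl}-\frac12\int_0^{s_\sigma}\big[\rho(a+s)-\rho(a-s)\big]\big[g_0(s)-g_\pi(s)\big]\,ds\;} \tag{23}$$

where

$$g_{\rm cl}=\int_0^{1-a}\rho(a+s)\,g_0\,ds+\int_0^{1+a}\rho(a-s)\,g_\pi\,ds$$

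is the classical average for rotors released from rest. The law covers orientation and alignment, and by energy conservation also $\langle\mathbf J^2\rangle/\zeta$. For the orientation, (8) reduces the resonant term to

$$D=-\frac12\int_0^{s_\sigma}\big[\rho(a+s)-\rho(a-s)\big]\,\Omega(s)\,ds. \tag{24}$$

**Location, line shape and growth.** If $\delta$ is not exponentially small, then $\sigma=0$ and the average is classical, even for $T=\infty$. This includes all odd $\kappa$, so the genuine crossings leave no trace in the limit. For $T=\infty$, equation (24) gives the line shape as a function of $\beta^{-1}\ln(1/|\delta|)$. For $\delta=0$, the same function of $\beta^{-1}\ln T$ gives the growth in time. Both saturate at $\sigma=S_{\max}$.

**Planar rotor.** Every rotational state $J_0$ has $\rho=1/(\pi\sqrt{1-x^2})$, so

$$D=-\frac1{2\pi}\int_0^{s_\sigma}\bigg[\frac1{\sqrt{1-(a+s)^2}}-\frac1{\sqrt{1-(a-s)^2}}\bigg]\Omega(s)\,ds. \tag{25}$$

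This is strictly negative for $a>0$ and $\sigma>0$, in agreement with the sign of the dips in [8]. The limiting depth is nonzero and independent of $J_0$. For example, take $a=1/2$ at saturation. The bounds $2s/\sqrt{1-a}\le\Omega\le2\sqrt{1-a}$, which follow from (7), give

$$0.096<\sqrt2\Big(\frac1\pi-\frac14\Big)\le-D\le\frac{\sqrt2}{12}<0.118.$$

**Isotropic 3D ensembles.** Here $\rho=1/2$, and the resonant term vanishes for every $g$ and $\sigma$. This applies to $J_0=0$ and to thermal ensembles at any fixed temperature. The planar result therefore does not carry over to an isotropic gas.

**State-selected 3D rotors.** For a linear rotor in $|J_0,M\rangle$ with $J_0\ge1$, the density $\rho$ is a nonconstant even polynomial. It cannot also be symmetric about $a>0$, since it would then be periodic. Hence $D$ does not vanish identically in $\sigma$. With $L=\int_0^{s_\sigma}s\,\Omega\,ds$, some examples are:

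| Initial state | $\rho$ | $D$ |
|---|---|---|
| linear, $J_0=1$, $M=0$ | $\frac32x^2$ | $-3aL$ |
| linear, $J_0=1$, $M=\pm1$ | $\frac34(1-x^2)$ | $+\frac32aL$ |
| top, $J_0=K=M=1$ | $\frac38(1+x)^2$ | $-\frac34(1+a)L$ |

The resonance can thus be a dip or a peak. For the top it persists at $a=0$, that is, at fixed $\kappa$ as $\zeta\to\infty$.

## 4. Conclusions and prospects

The topological signatures found in [8] obey a single strong-field law that also holds for linear and symmetric-top molecules. Even values of $\kappa$ equalize the populations of the two wells, energy by energy. The resulting signal measures how asymmetric the initial distribution of $\cos\theta$ is about the barrier. Observing it at leading order in 3D requires an anisotropic initial ensemble.

For the linear rotor with $M=0$, the selection rule (17) offers a test that needs neither strong fields nor long times. After a switch-off from $\Phi_{k+1}$, the population of $J=0$ vanishes at $\kappa=2k$.

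The law (23) is asymptotic, and we have not determined its rate of convergence. It also assumes that the initial state does not vary with $\zeta$. Finite-$\zeta$ corrections, and ensembles whose temperature grows with $\zeta$, remain open.

## Appendix A. Exact connection relations

With $\phi=\sqrt{\sin\theta}\,y(x)$, equation (3) becomes

$$\partial_x(1-x^2)\partial_xy+\Big[\epsilon-\frac14-\frac{\mu_0^2}{2(1-x)}-\frac{\mu_\pi^2}{2(1+x)}-\kappa\beta x+\beta^2x^2\Big]y=0.$$

The half-strip $0<\operatorname{Re}\theta<\pi$, $\operatorname{Im}\theta>0$ maps onto the lower half of the $x$ plane. There are unique solutions with

$$y_0\sim e^{-\beta x}x^{\kappa/2-1},\qquad y_\pi\sim e^{\beta x}(-x)^{-\kappa/2-1}$$

as $x\to\infty$ in the closed lower half-plane, and these forms may be differentiated [22, ch. 7]. The solution $y_0$ is real for $x>1$, and $y_\pi$ is real for $x<-1$. On $0<\theta<\pi$ we define

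$$f_0=e^{-i\pi\mu_0/2}\sqrt{\sin\theta}\,y_0,\qquad f_\pi=e^{i\pi\mu_\pi/2}\sqrt{\sin\theta}\,y_\pi.$$

**Regularity.** Write $\mu=\mu_0$. For $x>1$ near $1$, the solution $y_0$ is a real combination of

$$(x-1)^{\mu/2}h_1\quad\text{and}\quad(x-1)^{-\mu/2}h_2+c\,(x-1)^{\mu/2}h_1\ln(x-1).$$

Here $h_1,h_2$ are real power series in $x-1$, and the real constant $c$ vanishes unless $\mu$ is an integer. Continuation to $x<1$ replaces $x-1$ by $e^{-i\pi}(1-x)$. After multiplication by $e^{-i\pi\mu/2}$, the $h_2$ term and the $\ln(1-x)$ term are real. The imaginary part is thus a multiple of $(1-x)^{\mu/2}h_1$, so $\operatorname{Im}f_0$ is regular at $\theta=0$.

The reflection $\theta\to\pi-\theta$, $a\to-a$, $\mu_0\leftrightarrow\mu_\pi$ turns $f_0$ into $\bar f_\pi$. This gives the corresponding statement at $\theta=\pi$.

**Wronskians.** The constant $(x^2-1)(y_0\partial_xy_\pi-y_\pi\partial_xy_0)$ can be evaluated at infinity. There $-x=e^{i\pi}x$, and the value is $-2\beta e^{-i\pi\kappa/2}$. Hence $W(f_0,f_\pi)=-2\beta e^{-i\gamma}$, which is the first relation in (9) with $G=\beta/\sqrt{w_0w_\pi}$.

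Write $F_j=p_j+iu_j$, so that $W(p_j,u_j)=1$. The matrix connecting the two real bases has determinant one. This gives

$$|W(F_0,\bar F_\pi)|^2-|W(F_0,F_\pi)|^2=4,$$

which is the second relation in (9). Furthermore,

$$W(u_0,u_\pi)=\tfrac12\operatorname{Re}\big[W(F_0,\bar F_\pi)-W(F_0,F_\pi)\big]=G\cos\gamma-\sqrt{1+G^2}\cos\Theta,$$

which proves (10).

At an eigenvalue, $W(p_0,u_\pi)=\alpha_0/\alpha_\pi$ and $W(u_0,p_\pi)=-\alpha_\pi/\alpha_0$. The imaginary parts of (9) then read

$$\frac{\alpha_0}{\alpha_\pi}-\frac{\alpha_\pi}{\alpha_0}=2G\sin\gamma,\qquad \frac{\alpha_0}{\alpha_\pi}+\frac{\alpha_\pi}{\alpha_0}=2\sqrt{1+G^2}\sin\Theta.$$

Their ratio, combined with (10), is (11).

**Positive flux for the planar rotor.** Here $U=0$. Up to a constant phase, $f_j(j+it)$ is a real decaying solution $X(t)$ of $X_{tt}=[\epsilon-V(j+it)]X$. For $0\le a\le1$ we have $V(j+it)\le V(0)$. If $\epsilon>V(0)$, it follows that

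$$w_j=-XX_t\big|_{t=0}=\int_0^\infty\big[X_t^2+(\epsilon-V)X^2\big]dt>0.$$

## Appendix B. Strong-field asymptotics

**The action variable.** In the lower half-plane put

$$R=\Big[\frac{(x-a)^2-s^2}{x^2-1}\Big]^{1/2},\qquad \xi=\int_1^xR\,dx,$$

with $R\to1$ at infinity. On the five real intervals separated by $1,\ a+s,\ a-s,\ -1$, taken from right to left, $R/|R|$ equals $1,\ i,\ 1,\ -i,\ 1$. Thus $\xi$ is a Schwarz–Christoffel map onto the region below the polygonal line

$$+\infty\ \to\ 0\ \to\ -iI_0\ \to\ -iI_0-S\ \to\ i(I_\pi-I_0)-S\ \to\ -\infty.$$

At infinity, $\xi=x-a\ln x+\text{real constant}+o(1)$. Hence $\operatorname{Im}\xi=\pi a$ for $x<-1$, which proves (6).

**Liouville–Green estimates.** The substitution $\phi=(d\xi/d\theta)^{-1/2}X(\xi)$ gives $X_{\xi\xi}=(\beta^2+\omega)X$. At fixed $(a,s)$, the function $\omega$ is independent of $\beta$, holomorphic away from the four corners, and $O(|\xi|^{-2})$ at infinity.

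We use Olver's theorem [22, ch. 6, §11]. Along a path from infinity on which $\operatorname{Re}\xi$ does not increase, the recessive solution is $X=e^{-\beta\xi}(1+h)$, with

$$|h|,\ \beta^{-1}|h_\xi|\le\exp\Big(\beta^{-1}\!\int|\omega\,d\xi|\Big)-1.$$

An interior point of well $0$ is reached by a horizontal ray from $+\infty$. An interior point of the barrier is reached by a horizontal ray to $-i(I_0+1)$, followed by a straight segment. On both paths $\operatorname{Re}\xi$ decreases at a rate bounded away from zero.

The same paths in the $x$ plane therefore remain admissible for $s$ in a small complex disc. The error terms are analytic in $s$ there, so by Cauchy's estimate their $s$ derivatives obey the same bounds. We denote $\partial_\epsilon=-(2\beta^2s)^{-1}\partial_s$ by a dot.

We obtain $y_0=c_0[(x^2-1)R]^{-1/2}e^{-\beta\xi}(1+h)$ with $c_0>0$. The factor $(x^2-1)R$ has modulus $|q|^{1/2}\sin\theta$. Its phase is $-\pi/2$ in well $0$ and $-\pi$ in the barrier. Evaluating the flux in the well gives $w_0=c_0^2\beta[1+O(\beta^{-1})]>0$, and reflection gives $w_\pi>0$.

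Inside the barrier, with relative errors $O(\beta^{-1})$,

$$\begin{aligned}
F_0&\simeq\beta^{-1/2}q^{-1/4}e^{\beta d_0+i\chi_0}, & F_0'&\simeq\beta q^{1/2}F_0,\\
F_\pi&\simeq\beta^{-1/2}q^{-1/4}e^{\beta d_\pi-i\chi_\pi}, & F_\pi'&\simeq-\beta q^{1/2}F_\pi.
\end{aligned} \tag{B.1}$$

Here $\chi_j=\beta I_j+\frac\pi2(1-\mu_j)$, and $d_j$ is the integral of $q^{1/2}$ between well $j$ and $\theta$, so that $d_0+d_\pi=S$. By (7), $\dot\chi_j=\pi/2\beta\Omega$. Inserting (B.1) into (9) yields

$$G=e^{\beta S}\big[1+O(\beta^{-1})\big],\qquad \dot G/G=O(\beta^{-1}),\qquad \dot\Theta=\frac{\pi}{\beta\Omega}\big[1+O(\beta^{-1})\big]. \tag{B.2}$$

**Splittings.** Write $\gamma=\pi\ell+\pi\delta/2$ with $\ell$ an integer. Equation (10) becomes $\Theta=\pi\ell+2\pi m\pm\vartheta$, with $m$ an integer and

$$\cos\vartheta=\frac{G\cos(\pi\delta/2)}{\sqrt{1+G^2}},\qquad 0<\vartheta\le\frac\pi2.$$

Since $\sin\vartheta\ge(1+G^2)^{-1/2}$, we have $\dot\vartheta=O(1/\beta G)$. Both functions $\Theta\mp\vartheta$ therefore increase, and each $m$ gives one pair of levels. Neighbouring pairs are separated by distances of order $\beta$. A fixed $s$ interval contains $O(\beta)$ levels.

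Taylor expansion of $\arccos^2$, which is smooth on $[0,1]$, gives

$$\vartheta^2=\big[G^{-2}+(\pi\delta/2)^2\big]\big[1+O(G^{-2})\big]$$

uniformly in $\delta$. Together with (B.2), this proves (12), with $s$ evaluated at either level. For the two members of a pair, the right side of (11) equals $\pm Y/\sqrt{1+Y^2}$.

**Weights.** Let $\phi$ be a normalized eigenfunction. Put $\alpha^2=\alpha_0^2+\alpha_\pi^2$ and $d=\min(d_0,d_\pi)$, evaluated at $\theta_c$. Since $W(F_j,\phi)=\alpha_j$,

$$\phi=\frac{\alpha_\pi F_0-\alpha_0F_\pi}{W(F_\pi,F_0)}.$$

Equation (B.1) then gives

$$|\phi(\theta_c)|+\beta^{-1}|\phi'(\theta_c)|\le C\alpha\beta^{-1/2}e^{-\beta d}. \tag{B.3}$$

Write $F_0=re^{i\varphi}$, so that $\varphi'=r^{-2}$. Differentiating (3) with respect to $\epsilon$ and using regularity at $\theta=0$, we find

$$\int_0^{\theta_c}u_0^2\,d\theta=u_0'\dot u_0-u_0\dot u_0'=\dot\varphi-u_0^2\,\partial_\epsilon\frac{r'}r+\frac{2\dot r}{r^2}\,u_0\cos\varphi,$$

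with the right side evaluated at $\theta_c$. By (B.1), $\dot\varphi=\dot\chi_0[1+O(\beta^{-1})]$, while $\dot r/r$ and $\partial_\epsilon(r'/r)$ are $O(\beta^{-1})$. Multiplying by $\alpha_0^2$, using (B.3), and arguing likewise at $\theta=\pi$, we obtain

$$P_j=\frac{\pi}{2\beta\Omega}\Big\{\alpha_j^2\big[1+O(\beta^{-1})\big]+O\big(\alpha^2e^{-2\beta d}\big)\Big\}.$$

Normalization gives $\alpha^2=(2\beta\Omega/\pi)[1+O(\beta^{-1})]$. Equation (13) now follows from (11).

## Appendix C. Evaluation of the time averages

Both sides of (23) are linear in the initial density matrix and continuous in the trace norm, uniformly in $\beta$ and $T$. Moreover, $g(\cos\theta)$ does not couple different sectors. It thus suffices to treat a smooth pure state $\psi(0)$ in one sector.

**Classical averaging.** On the configuration space $S^1$, $S^2$ or $SO(3)$, the operator $H/\beta^2$ is a semiclassical Schrödinger operator. Its Planck constant is $1/\beta$ and its potential is $v=a^2-(x-a)^2$. We use the following standard facts [23, chs. 5 and 14].

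- A family of density matrices with bounded $\langle H/\beta^2\rangle$ has a subsequence with a semiclassical probability measure $\nu$ on phase space. Expectation values of quantized symbols converge to their integrals against $\nu$.
- For a smooth compactly supported symbol $b$, we have $i[H,\operatorname{Op}b]=\beta\operatorname{Op}\{E,b\}+O(1)$, where $E$ is the classical energy.
- For smooth compactly supported $h$, the operator $h(H/\beta^2)$ has principal symbol $h(E)$.

Apply these facts to the time-averaged density matrix. The time average of the commutator is $O(1/T)$, and $\beta T\to\infty$, so $\nu$ is invariant under the classical flow. Since $M/\beta$ and $K/\beta$ tend to zero, the motion on the support of $\nu$ is that of a planar pendulum.

On smooth states $H/\beta^2\to v$. This implies strong resolvent convergence, and hence [24, §VIII.7]

$$h(H/\beta^2)\,\psi(0)\to h(v)\,\psi(0). \tag{C.1}$$

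Because energy is conserved, the variable $s$ has density $\rho(a+s)+\rho(a-s)$ under $\nu$. In particular, the critical energies carry no weight. Invariance allows us to replace $g$ by its orbit average, so

$$\int g\,d\nu=\int\big[n_0g_0+n_\pi g_\pi\big]ds,\qquad n_0+n_\pi=\rho(a+s)+\rho(a-s), \tag{C.2}$$

with $n_0=0$ for $s>1-a$. The same invariance argument, applied to eigenstates in the doublet regime, gives $\langle g\rangle=P_0g_0+P_\pi g_\pi+o(1)$, as used in (19).

**Populations of the wells.** It remains to find $n_0$ for $0<s<1-a$. Fix $0<s_1<s_2<1-a$, and let $h$ be real, smooth and supported at energies with $s_1<s<s_2$. Put

$$\tilde\psi(\tau)=h(H/\beta^2)\psi(\tau)=\sum_nc_ne^{-i\epsilon_n\tau}\phi_n.$$

The sum has $O(\beta)$ terms, and $\sum|c_n|^2$ is bounded. Choose $\theta_c$ to bisect the barrier action at $s=s_1$. Then $d\ge S(s_1)/2-o(1)$ for every term.

Let $\Pi$ be the projector onto $\theta<\theta_c$, and let $Q(\tau)=\langle\tilde\psi,\Pi\tilde\psi\rangle$. No orbit in the energy window reaches $\theta_c$, so the time average of $Q$ tends to $\int h^2n_0\,ds$. By (C.1), $Q(0)\to\int h^2\rho(a+s)\,ds$.

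*Case $s_1>s_\sigma$.* Along a subsequence, either $T$ or $1/|\delta|$ is at most $e^{\beta[S(s_1)-c]}$, for some $c>0$.

If the bound holds for $T$, then (B.3) and the Cauchy–Schwarz inequality bound the current through the barrier:

$$|dQ/d\tau|=2\,\big|\operatorname{Im}(\bar{\tilde\psi}\tilde\psi')(\theta_c)\big|\le C\beta^2e^{-\beta[S(s_1)-o(1)]}.$$

Hence $Q(\tau)-Q(0)\to0$ uniformly on $[0,T]$.

If the bound holds for $1/|\delta|$, then $|Y|$ is exponentially large for every $\phi_n$. By (13), either $\Pi\phi_n$ or $(1-\Pi)\phi_n$ has exponentially small norm. As there are only $O(\beta)$ terms, $\Pi\tilde\psi$ is exponentially close, at all times, to the partial sum over the states localized in well $0$. That partial sum has constant norm, so again $Q(\tau)-Q(0)\to0$ uniformly.

In both cases $n_0=\rho(a+s)$ on $(s_1,s_2)$.

*Case $s_2<s_\sigma$.* Now both $T$ and $1/|\delta|$ exceed $e^{\beta[S(s_2)+c]}$, for some $c>0$. Thus $Y\to0$ uniformly, and (13) gives $\langle\phi_n,\Pi\phi_n\rangle\to1/2$ uniformly.

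By (12), all level spacings in the window are at least $e^{-\beta[S(s_2)+o(1)]}$. The off-diagonal terms contribute to the time average of $Q$ at most

$$\sum_{n\ne m}\frac{2|c_nc_m|}{T|\epsilon_n-\epsilon_m|}\le C\beta\,e^{-\beta[c-o(1)]}\to0.$$

The time average of $Q$ is therefore $\frac12\|\tilde\psi\|^2+o(1)$, and $n_0=n_\pi$ on $(s_1,s_2)$.

The two cases establish (22) for almost every $s$, independently of the subsequence. Substitution into (C.2) proves (23).
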